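\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\E}{\mathbf{E}}

\title{\Large\bf Filtrations of Gorenstein Injective Modules by Localization
\thanks{2020 Mathematics Subject Classification. 13C11, 13D07, 13H10.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=18pt
\maketitle

\begin{abstract}
Matlis decomposed the injective modules over a commutative noetherian ring into pieces indexed by prime ideals. Enochs and Huang found a counterpart for Gorenstein injective modules over a Gorenstein ring of finite Krull dimension, in which a canonical filtration replaces the direct sum. Their proof and later ones use spectral sequences, derived local cohomology or related machinery.

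We give a short proof by localization. When an exact complex of injective modules is filtered by height, each factor is a direct sum of localizations of the term it is a quotient of. So exactness passes from each term to the next, and taking cycles gives the filtration together with the decompositions of its factors. The argument also applies to rings with a dualizing complex. We end with a direct proof of the tensor product theorem of Enochs and Huang.
\end{abstract}

\section*{\normalsize 1. Introduction}

In what follows $R$ is a commutative noetherian ring, modules are $R$-modules, and $P,Q$ are prime ideals. We write $X_k$ for the set of primes of height $k$ and $E(M)$ for an injective envelope of $M$. For a complex
\[
\E:\quad\cdots\to E^{-1}\to E^0\to E^1\to\cdots
\]
we put $Z^i(\E)=\Ker(E^i\to E^{i+1})$.

Our purpose is to give a simple proof of the filtration theorem of Enochs and Huang (\cite{EH}, Theorem 3.1), stated in full as Theorem 3.1 below. Other proofs and extensions are due to Stevenson \cite{St}, Feickert and Sather-Wagstaff \cite{FS}, Hrbek and Le Gros \cite{HL}, and Sazeedeh \cite{Sa2}. We discuss them in Remark 3.2. The background we need is contained in the five items below. Only the theorem of Matlis in (2) and the theorem of Bass in (5) are quoted without proof.

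\begin{itemize}
\item[(1)] As in \cite{EH}, a module $S$ has \emph{property $t(Q)$} when every $r\in R-Q$ acts bijectively on $S$ and every element of $S$ is killed by a power of $Q$. The property passes to direct sums, and to kernels of maps between modules that have it. For such an $S$, the map $S\to S_P$ is an isomorphism if $Q\subseteq P$. Otherwise $S_P=0$, because an element of $Q$ is inverted.

\item[(2)] A module is injective if and only if it is a direct sum of modules of the form $E(R/Q)$, and $E(R/Q)$ has property $t(Q)$ (Matlis \cite{Ma}; see \cite{Mat}, Theorems 18.4 and 18.5).

\item[(3)] For a module $M$ and $k\geq0$ let
\[
\Gamma_kM=\{x\in M\mid x/1=0\text{ in }M_P\text{ whenever }\hgt P<k\}.
\]
Then $M=\Gamma_0M\supseteq\Gamma_1M\supseteq\cdots$, and $\Gamma_kM=0$ for $k>\dim R$. Any linear map $M\to N$ sends $\Gamma_kM$ into $\Gamma_kN$. The functor $\Gamma_k$ commutes with kernels and direct sums because localization does. If $S$ has property $t(Q)$, then (1) gives $\Gamma_kS=S$ for $\hgt Q\geq k$ and $\Gamma_kS=0$ for $\hgt Q<k$.

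\item[(4)] An exact complex $\E$ of injective modules is \emph{totally acyclic} if $\Hom(I,\E)$ is exact for all injective modules $I$. The \emph{Gorenstein injective} modules are those isomorphic to $Z^0(\E)$ for such an $\E$.

\item[(5)] Let $R$ be Gorenstein of finite Krull dimension $n$, so that $R$ has injective dimension $n$ over itself (Bass \cite{Ba}). Then \emph{every exact complex $\E$ of injective modules is totally acyclic}. This is standard (see \cite{Iw} and \cite{EJ}, Chapters 9 and 10), and we recall the reason.

Let $I$ be injective, $F$ flat and $M$ finitely generated. Resolving $M$ by finitely generated free modules gives
\begin{align*}
\Tor_{n+1}(M,I)&\cong\Hom(\Ext^{n+1}(M,R),I)=0,\\
\Ext^{n+1}(M,F)&\cong\Ext^{n+1}(M,R)\otimes F=0.
\end{align*}
So $I$ has flat dimension at most $n$, and flat modules have injective dimension at most $n$. If $K_0=I,K_1,\dots$ are the syzygies in a projective resolution of $I$, then $K_{n+1}$ is flat, and therefore $\Ext^1(K_n,K_{n+1})\cong\Ext^{n+1}(I,K_{n+1})=0$. Thus $K_n$ is projective, and for every $i$ we get
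\[
H^i(\Hom(I,\E))\cong\Ext^{n+1}(I,Z^{i-n-1}(\E))=0.
\]
\end{itemize}

\section*{\normalsize 2. Filtrations of complexes of injective modules}

The ring $R$ need not be Gorenstein in this section.

\medskip
{\bf Lemma 2.1.} {\it Let $E$ be an injective module and $k\geq0$. Then $\Gamma_kE$ is injective, and for $P\in X_k$ the module $(\Gamma_kE)_P$ is injective and has property $t(P)$. The localization maps give an exact sequence
\[
0\to\Gamma_{k+1}E\to\Gamma_kE\to\bigoplus_{P\in X_k}(\Gamma_kE)_P\to0.
\]}

{\it Proof.} By (2) we can write $E=\bigoplus_QS(Q)$, where $S(Q)$ is injective and has property $t(Q)$. By (3), $\Gamma_kE=\bigoplus_{\hgt Q\geq k}S(Q)$. A prime $P\in X_k$ contains no prime of height at least $k$ except itself. So by (1) the localization map $\Gamma_kE\to(\Gamma_kE)_P$ is identified with the projection onto $S(P)$. All the assertions follow. \hfill$\square$

\medskip
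{\bf Proposition 2.2.} {\it Let $\E$ be an exact complex of injective modules. Then for each $k\geq0$,
\[
0\to\Gamma_{k+1}\E\to\Gamma_k\E\to\bigoplus_{P\in X_k}(\Gamma_k\E)_P\to0\tag{$*$}
\]
is a short exact sequence of exact complexes of injective modules.}

\smallskip
{\it Proof.} Inclusions and localization maps commute with the differentials. So by Lemma 2.1, $(*)$ is a short exact sequence of complexes of injective modules. If the middle complex is exact, then so is the right one, being a direct sum of localizations of it. Hence so is the left one. As $\Gamma_0\E=\E$ is exact, the result follows by induction on $k$. \hfill$\square$

\section*{\normalsize 3. The filtration of a Gorenstein injective module}

We now obtain the theorem of Enochs and Huang by taking cycles in $(*)$.

\medskip
{\bf Theorem 3.1.} {\it Let $R$ be a Gorenstein ring of finite Krull dimension $n$, and let $G$ be Gorenstein injective.
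\begin{itemize}
\item[(a)] There are a filtration and decompositions
\[
0=G_{n+1}\subseteq G_n\subseteq\cdots\subseteq G_0=G,\qquad
G_k/G_{k+1}=\bigoplus_{P\in X_k}G(P),
\]
in which each $G(P)$ has property $t(P)$, and all the modules $G_k$, $G_k/G_{k+1}$ and $G(P)$ are Gorenstein injective.
\item[(b)] The submodules $G_k\subseteq G$ and $G(P)\subseteq G_k/G_{k+1}$ are unique. They are also functorial: a linear map $f:G\to H$ of Gorenstein injective modules sends $G_k$ into $H_k$, and the induced map $G_k/G_{k+1}\to H_k/H_{k+1}$ sends $G(P)$ into $H(P)$.
\end{itemize}}

{\it Proof.} (a) Write $G=Z^0(\E)$ with $\E$ totally acyclic, and put $G_k=\Gamma_kG$. By (3), $G_0=G$ and $G_{n+1}=0$. The sequence $(*)$ stays exact when we apply $Z^0$, since $H^1(\Gamma_{k+1}\E)=0$. Kernels commute with $\Gamma_k$, localization and direct sums, so the resulting sequence is
\[
0\to G_{k+1}\to G_k\to\bigoplus_{P\in X_k}(G_k)_P\to0.
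\]
This gives the decomposition, with $G(P)\cong(G_k)_P$. The three terms and each summand $(G_k)_P$ are modules of cycles in exact complexes of injective modules, so they are Gorenstein injective by (5). Finally, $(G_k)_P$ is the kernel of $(\Gamma_kE^0)_P\to(\Gamma_kE^1)_P$, so it has property $t(P)$ by Lemma 2.1 and (1).

(b) Take any filtration and decompositions as in (a). We show that $G_k=\Gamma_kG$. If $\hgt Q<k$, then by (1) all factors $G_j/G_{j+1}$ with $j\geq k$ vanish on localizing at $Q$. Hence $(G_k)_Q=0$, and so $G_k\subseteq\Gamma_kG$. If $j<k$, then $\Gamma_k(G_j/G_{j+1})=0$ by (3), so $G_j\cap\Gamma_kG=\Gamma_kG_j\subseteq G_{j+1}$. Taking $j=0,\dots,k-1$ in turn gives $\Gamma_kG\subseteq G_k$.

Next, if $P\neq Q$ are in $X_k$, there is an $r\in P-Q$, and it acts bijectively on $G(Q)$. So $G(P)$ consists precisely of the elements of $G_k/G_{k+1}$ killed by a power of $P$. These descriptions of $G_k$ and $G(P)$ prove uniqueness. Both are preserved by linear maps, which proves functoriality. \hfill$\square$

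\medskip
{\bf Remark 3.2.} The proof in \cite{EH} first shows that $\Tor_i(E(R/P),G)$ vanishes for $i\neq\hgt P$ and is Gorenstein injective for $i=\hgt P$. It then compares two spectral sequences built from the minimal injective resolution of $R$. The same plan is followed in \cite{FS}, Theorem 4.2, over Cohen--Macaulay rings with a dualizing module. Hrbek and Le Gros (\cite{HL}, Theorem 3.8) use a vanishing result for $\Tor$ to show that each derived local cohomology complex $\mathbf R\Gamma_P(G_P)$ is a module. They then assemble these modules by a descending induction on triangles. According to its abstract, \cite{Sa2} treats rings with a dualizing complex by Auslander categories and section functors; we have not compared its proofs with ours in detail.

The closest argument we know is Stevenson's (\cite{St}, Proposition 5.5 and Theorem 5.7), which also applies torsion functors to $\E$. There exactness comes from Grothendieck's vanishing theorem. The factors are decomposed separately, in the derived category, by the local-to-global principle for tensor actions.

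Thus the ingredients above are known. The functors $\Gamma_k$ and the decomposition in Lemma 2.1 belong to Grothendieck's filtration by codimension (\cite{Ha}, Chapter IV). A description of the $G_k$ by torsion submodules is credited to the referee in \cite{EH}, Remark 3.2. For torsion with respect to one ideal on complexes of injective modules, see \cite{Li} and \cite{Sa1}. The simplification lies in writing the factor in $(*)$ as a sum of localizations of the middle term and inducting upwards from $\E$. One sequence then yields both the exactness and the decomposition, with no local cohomology vanishing theorem, spectral sequence or derived category.

\medskip
The Gorenstein hypothesis entered only through (5), so the same induction covers the rings considered in \cite{FS} and \cite{Sa2}. For this we quote a theorem of Christensen, Frankild and Holm: if $R$ has a dualizing complex, then filtered colimits of Gorenstein injective modules are Gorenstein injective (\cite{CFH}, Theorem 6.9).

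\medskip
{\bf Corollary 3.3.} {\it The conclusions of Theorem 3.1 hold over any $R$ of finite Krull dimension $n$ whose Gorenstein injective modules are closed under filtered colimits.}

\smallskip
{\it Proof.} In place of (5), it suffices to show that if $\E$ is totally acyclic then so are the complexes in $(*)$. An exact complex $\mathbf C$ of injective modules is totally acyclic if and only if all $Z^i(\mathbf C)$ are Gorenstein injective, since $H^{i+1}(\Hom(I,\mathbf C))\cong\Ext^1(I,Z^i(\mathbf C))$. A localization of a module is a filtered colimit of copies of that module, and a direct sum is a filtered colimit of finite direct sums. So if the middle complex of $(*)$ is totally acyclic, then so is the right one. Since $(*)$ splits in each degree, it stays exact under $\Hom(I,-)$, and so the left complex is totally acyclic too. Now use induction on $k$. \hfill$\square$

\section*{\normalsize 4. Tensor products}

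Enochs and Huang deduce the next result from the filtration (\cite{EH}, Theorem 4.1). Their divisibility argument can instead be applied to the tensor product itself.

\medskip
{\bf Theorem 4.1.} {\it Over a Gorenstein ring $R$ of finite Krull dimension, the tensor product of two Gorenstein injective modules $G$ and $H$ is Gorenstein injective.}

\smallskip
{\it Proof.} Let $r\in R$ be a non-zero-divisor. It acts surjectively on injective modules, and hence on their quotients $G$ and $H$. With $T=\{x\in G\mid rx=0\}$ we get an exact sequence
\[
T\otimes H\to G\otimes H\xrightarrow{\ r\ }G\otimes H\to0.
\]
Here $T\otimes H=0$, because $rT=0$ and $rH=H$. So $r$ acts bijectively on $G\otimes H$, which is therefore a module over the total ring of fractions $K$ of $R$.

Being Cohen--Macaulay, $R$ has no embedded primes. So $K$ is Gorenstein of dimension $0$, and hence self-injective. As $K$ is flat over $R$, it is an injective $R$-module, and by (2) so is every free $K$-module. Splicing a free resolution of $G\otimes H$ over $K$ with an injective resolution over $R$ gives an exact complex $\E$ of injective $R$-modules with $Z^0(\E)\cong G\otimes H$. Now apply (5). \hfill$\square$

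\end{document}
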